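# Inner autoequivalences of algebras and of higher monoidal categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the isotropy ∞-group of every algebra $A$ in a presentably monoidal ∞-category $\mathcal V$. The only hypothesis is a condition on coproducts, which holds whenever $\mathcal V$ is pointed or extensive and which cannot be omitted. An inner autoequivalence of $A$ is an invertible object in the Drinfeld centre of the $A$-bimodules, trivialized as a right $A$-module. In particular, for every $d$, the isotropy of a monoidal $(\infty,d)$-category is its Picard ∞-group. This extends a theorem of Hofstra and Karvonen. For linear monoidal categories the Picard group is too small, and the defect lies in a Brauer group.

## 1. Introduction

Conjugation by an element of a group $G$ makes sense in every group that receives a homomorphism from $G$. Bergman [2] proved that this property characterizes conjugation: the natural automorphisms of the projection $G/\mathbf{Grp}\to\mathbf{Grp}$ form a group isomorphic to $G$. The same construction is available in any ∞-category.

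**Definition 1.1.** The *isotropy ∞-group* $\mathcal Z(A)$ of an object $A$ of an ∞-category $\mathcal C$ is the ∞-group of natural automorphisms of the projection $P_A\colon A/\mathcal C\to\mathcal C$.

For ordinary categories this is the covariant form of the isotropy group of [5]. It is known for several kinds of monoids. For a nonzero algebra over a field $k$ it is $A^\times/k^\times$, while over other base rings further inner automorphisms appear [2]. For a strict monoidal category it is the group of strictly invertible objects [8]. Hofstra and Karvonen [7, Theorem 7.2] proved that the isotropy 2-group of a monoidal category is its Picard 2-group. Versions for presheaves are given in [13] and [7, Theorem 8.2].

We show that these are instances of a single formula. Let $A$ be an algebra in a presentably monoidal ∞-category $\mathcal V$ with effective coproducts (Definition 4.1). Let $\mathcal M_A$ be the ∞-category of right $A$-modules and $\mathcal W_A$ the monoidal ∞-category of $A$-bimodules, and write $\operatorname{Dr}$ for the Drinfeld centre. Then
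$$\mathcal Z(A)\simeq\operatorname{fib}_A\big(\operatorname{Pic}\operatorname{Dr}(\mathcal W_A)\longrightarrow \mathcal M_A^{\simeq}\big).\tag{1.2}$$
No symmetry is required of $\mathcal V$, and nothing is required of $A$.

The proof in [7] restricts to four free monoidal categories and then adjusts the coherence cells directly. In our setting there are infinitely many layers of coherence, and the objects of $\mathcal V$ need not have elements. We therefore supplement the density method of [7] with a dual one. We resolve enriched categories by algebras, and use this to extend any natural isomorphism from algebras to all enriched categories. There it can be read off as a monoidal transformation.

Section 2 contains the one computation with words that we need, and Section 3 recalls background. Section 4 proves a descent lemma, which Section 5 applies to the extension problem. We then obtain the following results.

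- Theorem 6.1 is formula (1.2). Example 5.5 shows that its hypothesis cannot be dropped.
- If the unit of $A$ splits, then $\operatorname{Dr}(\mathcal W_A)$ can be replaced by $\operatorname{Dr}(\mathcal V)$ (Theorem 6.2).
- If $\mathcal V$ is cartesian, then $\mathcal Z(A)\simeq\operatorname{Aut}(\mathrm{id}_{\mathcal V})\times\operatorname{Pic}(A)$ (Theorem 7.1). This gives the Picard theorem for monoidal bicategories, for monoidal $(\infty,d)$-categories, and for presheaves of these (Corollary 7.2).
- For linear monoidal categories, isotropy is an extension of a relative Brauer group by the Picard group (Theorem 7.4).

Several ingredients have precedents. The word argument of Section 2 adapts Bergman's. Comparing the automorphisms of an algebra with those of its module category is the method of Rosenberg and Zelinsky; see [4] for an ∞-categorical form. For ordinary algebras, centres of bimodule categories are studied in [14] and [1], and the related endomorphisms of the Sweedler coring in [11]. Our resolution is an enriched relative of the suspension resolution of spaces [3]. We do not treat braided structures or non-invertible inner endomorphisms.

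**Conventions.** From now on "category" means ∞-category, and $\mathcal C^\simeq$ is the core of $\mathcal C$. A monomorphism of spaces is an inclusion of path components. The letters $\mathcal V,\mathcal W$ denote presentable monoidal categories whose tensor products preserve colimits in each variable. The unit is $I$ and the terminal object is $T$. For an algebra $A$, we write $\operatorname{Pic}(A)$ for the ∞-group of invertible elements of $\operatorname{Map}(I,A)$. Large mapping spaces are formed in a larger universe.

## 2. One-dimensional warm-up

For a set $S$, put $I[S]=\coprod_S I\in\mathcal W$ and $\Lambda(S)=\pi_0\operatorname{Map}(I,I[S])$. If $M$ is a monoid, then $I[M]$ is an algebra and $\Lambda(M)$ is a monoid receiving a map from $M$.

The functor $\Lambda$ preserves injections with nonempty domain, since they split. Like every endofunctor of sets [15], it also preserves nonempty intersections:
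$$\Lambda(S)\cap\Lambda(S')=\Lambda(S\cap S')\qquad\text{if }S\cap S'\neq\emptyset .$$
To see this, apply an endomap of the ambient set that fixes $S$ and sends its complement to a point of $S\cap S'$.

**Lemma 2.1.** *Let $\alpha_M$ be an automorphism of the algebra $I[M]$, natural in the monoid $M$. Then $\alpha_M(w)=w$ in $\Lambda(M)$ for every $w\in M$.*

*Proof.* Write $g(w)=\alpha_M(w)$ and $h(w)=\alpha_M^{-1}(w)$. By naturality, both are supported on the powers of $w$. Let $M$ be free on $s$ and $t$. It suffices to prove that $g(t)=t$.

In the equation $g(st)=g(s)g(t)$, the left side is supported on the words $(st)^m$ and the right side on the words $s^it^j$. Hence $g(st)\in\Lambda\{1,st\}$. Setting $s=1$ gives $g(t)\in\Lambda\{1,t\}$. The same holds for $h$.

The algebra $I[M]$ is the coproduct of two copies of $I[\mathbb N]$. Let $\sigma$ be its endomorphism given by $\alpha_{\mathbb N}^{-1}$ on the copy generated by $s$, and by the identity on the other copy. Then
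$$\sigma(g(s)g(t))=s\,g(t)\in\Lambda\{s,st\}.$$
On the other hand, $\sigma(1)=1$ and $\sigma(st)=h(s)t\in\Lambda\{t,st\}$. So $\sigma$ maps $I[\{1,st\}]$ into $I[\{1,t,st\}]$ up to homotopy, and $\sigma(g(st))\in\Lambda\{1,t,st\}$.

Intersecting the two supports gives $s\,g(t)\in\Lambda\{st\}$, and therefore $g(t)\in\Lambda\{t\}$. Setting $t=1$ is a bijection $\Lambda\{t\}\to\Lambda\{1\}$, and $g(1)=1$. Thus $g(t)=t$. ∎

## 3. Higher-dimensional background

**Enriched categories.** Let $\Delta[\mathcal W]\to\Delta$ be the cartesian fibration classifying the monoidal structure. Its objects are lists $\theta=[n](V_1,\dots,V_n)$. A morphism from $\theta$ to $[m](V'_1,\dots,V'_m)$ consists of a monotone map $\phi\colon[n]\to[m]$ and maps $V_a\to V'_{\phi(a-1)+1}\otimes\dots\otimes V'_{\phi(a)}$. A monoidal transformation is a transformation over $\Delta$ between the functors induced on these fibrations.

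Let $\operatorname{Cat}(\mathcal W)$ be the category of complete $\mathcal W$-enriched categories of Gepner and Haugseng. We write composition in diagrammatic order. We complete enriched categories tacitly, since completion is fully faithful and essentially surjective. We use the following facts from [6, §§4.5, 5 and 6.3].

- **(E1)** There is a dense functor $J\colon\Delta[\mathcal W]\to\operatorname{Cat}(\mathcal W)$, where $J\theta$ is free on the linear graph with edges $V_1,\dots,V_n$. Thus $J\theta(a,b)=V_{a+1}\otimes\dots\otimes V_b$ for $a\le b$, and $J\theta(a,b)$ is initial for $a>b$. A functor $J\theta\to\mathcal C$ consists of objects $c_0,\dots,c_n$ and maps $V_a\to\mathcal C(c_{a-1},c_a)$. We put $\mathbb I=J[0]$.
- **(E2)** Limits in $\operatorname{Cat}(\mathcal W)$ are computed on spaces of objects and on hom-objects. A fully faithful functor is a monomorphism, and a functor factors through it as soon as it does so on equivalence classes of objects.
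- **(E3)** Delooping $\Sigma\colon\operatorname{Alg}(\mathcal W)\to\mathbb I/\operatorname{Cat}(\mathcal W)$ is fully faithful, and $\Sigma I=\mathbb I$. Its image consists of the pointed categories in which every object is equivalent to the base point $*$.

Suppose that $\Gamma$ is an ordinary category with a functor to the free monoid on the letters $1,\dots,n$. Given $V_1,\dots,V_n$, its *linearization* has hom-objects $\coprod_{p\in\Gamma(a,b)}V_p$, where $V_p$ is the tensor product spelled by the word of $p$. Linearization is functorial in $\Gamma$. Indeed, it is change of base along the cocontinuous monoidal functor from word-graded spaces to $\mathcal W$ that sends the letter $a$ to $V_a$.

**Modules.** Module categories over $\mathcal V$ are presentable, and functors between them are cocontinuous. The following facts are in [10, §§3.4.1, 4.4.1, 4.8.4 and 4.8.5].

- **(M1)** The functor $A\mapsto(\mathcal M_A,A)$, from algebras to pointed left $\mathcal V$-module categories, is fully faithful. Its right adjoint takes the endomorphism algebra of the base point.
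- **(M2)** For a left $\mathcal V$-module $\mathcal N$ we have $\operatorname{Fun}_{\mathcal V}(\mathcal M_A,\mathcal N)\simeq\operatorname{LMod}_A(\mathcal N)\simeq\operatorname{LMod}_A(\mathcal V)\otimes_{\mathcal V}\mathcal N$. The same holds with left and right exchanged. In particular, $\mathcal W_A$ is the monoidal category of $\mathcal V$-linear endofunctors of $\mathcal M_A$, acting on the right.
- **(M3)** We have $\operatorname{Alg}(\mathcal W_A)\simeq A/\operatorname{Alg}(\mathcal V)$. For $B$ in this category, right $B$-modules in $\mathcal M_A$ are the same as right $B$-modules in $\mathcal V$.

These identifications are natural with respect to equivalences. By (M3) and the formula for free algebras, the coproduct of an algebra $C$ with the free algebra on $V$ has underlying object
$$\coprod_{k\ge0}C\otimes(V\otimes C)^{\otimes k}.\tag{3.1}$$

The centre $\operatorname{Dr}(\mathcal W)$ is the monoidal category of $\mathcal W$-bimodule endofunctors of $\mathcal W$. Evaluation at $I$ gives the underlying object of a central object.

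Finally, each $N\in\mathcal M_A$ determines a functor $B\mapsto\operatorname{End}_B(N\otimes_AB)$ on $A/\operatorname{Alg}(\mathcal V)$. For $N=A$ this functor is $P_A$. Taking loops at $A$ gives the *conjugation homomorphism*
$$c_A\colon\operatorname{Pic}(A)=\operatorname{Aut}_{\mathcal M_A}(A)\to\mathcal Z(A),$$
which is natural in $A$ by base change.

## 4. Descent in the presence of effective coproducts

**Definition 4.1.** We say that $\mathcal W$ has *effective coproducts* if $X\to X\sqcup T$ is an effective monomorphism for every $X$. In other words, the map
$$X\longrightarrow\lim_{[k]\in\Delta}\big(X\sqcup T^{\sqcup(k+1)}\big)$$
is an equivalence.

**Example 4.2.**

- Pointed categories have effective coproducts, since the diagram is then constant.
- So do extensive categories. A cone with vertex $Z$ splits $Z$ as $Z_0\sqcup Z_1$ over $X\sqcup T$. The object $Z_1$ maps to two disjoint summands of $X\sqcup T\sqcup T$, so it is initial. Hence the cone factors uniquely through the constant subdiagram $X$.
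- If $\mathcal V$ has effective coproducts, then so does $\mathcal W_A$. Indeed, the forgetful functor is conservative and preserves limits and colimits.

The limit of a cosimplicial object may be computed over the injective maps alone [9, Lemma 6.5.3.7]. For a semicosimplicial object $H$, possibly coaugmented, let $H^+$ be the shift $[j]\mapsto H(\{e\}\star[j])$. The inclusions $[j]\subset\{e\}\star[j]$ give a map $\delta\colon H\to H^+$.

**Lemma 4.3.** *Let $\mathcal W$ have effective coproducts. Suppose that $\delta$ is a coproduct injection of diagrams, so that $H^+\simeq H\sqcup H'$.*

1. *If $H$ is coaugmented and the decomposition includes degree $-1$, then $H^{-1}\to\lim H$ is an equivalence.*
2. *If the two cofaces $H^0\to H^1$ are homotopic, then $\lim H\to H^0$ is an equivalence.*

*Proof.* Suppose first that $\delta$ has a retraction $r$. The inclusions $\{e\}\subset\{e\}\star[j]$ give a map $\kappa\colon H^0\to\lim H^+$. Let $p\colon\lim H\to H^0$ be the projection. Both $\lim\delta$ and $\kappa p$ are restriction of cones along the shift. Hence $q=(\lim r)\kappa$ satisfies $qp\simeq\mathrm{id}$.

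In case 2 we have $pq\simeq r^0d^1\simeq r^0d^0\simeq\mathrm{id}$, so $p$ is an equivalence. In case 1, let $\epsilon\colon H^{-1}\to\lim H$ be the coaugmentation, and let $r'\colon H^0\to H^{-1}$ be the bottom component of $r$. Then $q\simeq\epsilon r'$ and $r'p\epsilon\simeq\mathrm{id}$, so $r'p$ is inverse to $\epsilon$.

In general, put $H_k=H\sqcup T^{\sqcup(k+1)}$. The map $\delta$ for $H_k$ has a retraction, which sends $H'$ to one copy of $T$. So the conclusion holds for each $H_k$. The map asserted to be an equivalence is natural in $[k]\in\Delta$. Taking the limit over $k$ and applying Definition 4.1 gives the conclusion for $H$. ∎

## 5. Algebras and codensity

A monoidal autoequivalence of $\mathcal W$ induces autoequivalences of $\Delta[\mathcal W]$, $\operatorname{Alg}(\mathcal W)$ and $\operatorname{Cat}(\mathcal W)$ that commute with $J$ and $\Sigma$. We denote them all by the same letter.

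**Theorem 5.1.** *Let $\mathcal W$ have effective coproducts. Then*
$$\operatorname{Aut}^{\otimes}(\mathcal W)\to\operatorname{Aut}(\operatorname{Alg}(\mathcal W))$$
*is a monomorphism. That is, for monoidal autoequivalences $F$ and $G$, the space of monoidal isomorphisms $F\simeq G$ is equivalent to the space of natural isomorphisms between the functors induced on algebras.*

We prepare the proof with three lemmas. The first is a density argument in the manner of [7].

**Lemma 5.2.** *The space $\operatorname{Nat}^\otimes(F,G)$ of monoidal transformations is the fibre of the evaluation map*
$$\operatorname{Nat}_{\operatorname{Cat}(\mathcal W)}(F,G)\to\operatorname{Map}(F\mathbb I,G\mathbb I)$$
*over the canonical equivalence.*

*Proof.* For $\theta$ over $[n]$ and $\theta'$ over $[m]$, (E1) gives a natural pullback square
$$\begin{array}{ccc}
\operatorname{Map}(\theta,\theta')&\longrightarrow&\operatorname{Map}(J\theta,J\theta')\\
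\downarrow&&\downarrow\\
\Delta([n],[m])&\longrightarrow&\operatorname{Map}(\{0,\dots,n\},\operatorname{ob}J\theta').
\end{array}$$
Substitute $F\theta$ and $G\theta$, and take the end over $\theta$. By density, the upper right corner becomes $\operatorname{Nat}_{\operatorname{Cat}(\mathcal W)}(F,G)$. Since $\{0,\dots,n\}=\operatorname{Map}([0],\theta)$, the Yoneda lemma turns the lower right corner into $\operatorname{ob}G\mathbb I=\operatorname{Map}(F\mathbb I,G\mathbb I)$. The fibre of the left-hand map over the identity transformation of $\Delta[\mathcal W]\to\Delta$ is $\operatorname{Nat}^\otimes(F,G)$. ∎

We now forget the base point of $\Sigma B$, and consider the right Kan extension of $\Sigma$ along itself:
$$R\mathcal C=\lim_{\mathcal C\to\Sigma B}\Sigma B .$$
We only need it for $\mathcal C=J\theta$.

**Lemma 5.3.** *Let $\mathcal W$ have effective coproducts. For each $\theta$, the limit $RJ\theta$ exists and $J\theta\to RJ\theta$ is fully faithful.*

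*Proof.* Let $\theta=[n](V_1,\dots,V_n)$. For $j\ge-1$, let $\Gamma^j$ be the ordinary category with objects $*,0,\dots,n$, freely generated by

- arrows $x_a\colon a-1\to a$, for $1\le a\le n$, and
- isomorphisms $u_{a,i}\colon *\to a$, for $0\le a\le n$ and $i\in[j]$.

Its morphisms are reduced words in these generators. Give $x_a$ the letter $a$, and give $u_{a,i}$ the empty word. Relabelling the index $i$ makes $\Gamma^\bullet$ a coaugmented cosimplicial category. Let $\mathcal E^\bullet$ be its linearization. It receives a functor from $J\theta$. For $j\ge0$, (E3) gives $\mathcal E^j=\Sigma B^j$, where $B^j=\mathcal E^j(*,*)$.

We claim that $RJ\theta=\lim\mathcal E^\bullet$. The monoid $\Gamma^j(*,*)$ is the free product of the free monoid on the elements $u_{a-1,0}\,x_a\,u_{a,0}^{-1}$ and the free group $\Pi$ on the elements $u_{a,i}u_{a,0}^{-1}$ with $i\geq1$. By (3.1), $B^j$ is therefore the coproduct of $I[\Pi]$ and the free algebra on $\coprod_aV_a$. A free group is also free as an ∞-group, so
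$$\operatorname{Map}(B^j,B)\simeq\prod_{a=1}^n\operatorname{Map}(V_a,B)\times\operatorname{Pic}(B)^{(n+1)j}.$$
By (E1), this is the space of functors $f\colon J\theta\to\Sigma B$ equipped with equivalences $u_{a,i}\colon *\to f(a)$ for all $a$ and $i$. To see this, use the $u_{a,0}$ to identify each $f(a)$ with $*$.

Consequently $\operatorname{Map}(B^\bullet,B)$ is the Čech nerve of
$$\operatorname{Map}(B^0,B)\to\operatorname{Map}(J\theta,\Sigma B).$$
This map is surjective on components. The weight $\operatorname{Map}(J\theta,\Sigma-)$ is thus the geometric realization of the functors corepresented by $B^\bullet$, which proves the claim.

Fix $a,b\in\{0,\dots,n\}$. A reduced word in the shift $\Gamma^{\bullet}(a,b)^+$ either involves the new label $e$ or does not, and injective relabellings preserve both classes. The words of the second class form $\Gamma^\bullet(a,b)$. So $\delta$ is a coproduct injection for $\mathcal E^\bullet(a,b)$, including in degree $-1$. Lemma 4.3(1) now gives
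$$J\theta(a,b)=\mathcal E^{-1}(a,b)\simeq\lim\mathcal E^\bullet(a,b).\qquad∎$$

The functor in Lemma 5.3 is not essentially surjective in general, because $*$ also defines an object of the limit. We must therefore check where a natural isomorphism sends objects.

Take $\theta=[0]$, and write $x$ for its object and $u_i$ for $u_{0,i}$. Then $\Gamma^j$ is a groupoid and $B^j=I[\Gamma^j(*,*)]$. An automorphism $\alpha$ as in Lemma 2.1 induces pointed automorphisms $\alpha^j$ of $\mathcal E^j$, natural in $[j]$. Hence it gives an object $y=(\alpha^j(x))_j$ of $R\mathbb I$.

**Lemma 5.4.** *If $\mathcal W$ has effective coproducts, then $y\simeq x$ in $R\mathbb I$.*

*Proof.* Put $H^j=\mathcal E^j(x,y^j)$, so that $\lim H=R\mathbb I(x,y)$. We verify the hypotheses of Lemma 4.3(2).

Let $L^j$ be the groupoid of pairs $(z,\gamma)$, where $z\in\Gamma^j$ and $\gamma\colon x\to z$ is a morphism of the shift $(\Gamma^+)^j$. It is equivalent to a set, because $\Gamma^j\to(\Gamma^+)^j$ is faithful. Composition with $\gamma$ gives a map
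$$\operatorname*{colim}_{(z,\gamma)\in L^j}\mathcal E^j(z,y^j)\longrightarrow (H^+)^j,$$
natural with respect to injective maps of $[j]$. To check that it is an equivalence for a fixed $j$, we may replace $y^j$ by the equivalent object $*$. The map is then the linearization of the equivalence $\operatorname{colim}_{(z,\gamma)}\Gamma^j(z,*)\simeq(\Gamma^+)^j(x,*)$.

The component of $(x,\mathrm{id})$ in $L^j$ consists of the pairs whose reduced word $\gamma$ avoids the label $e$. Its complement is preserved by injective relabellings. Restricting the displayed map to this component gives $\delta$. Thus $\delta$ is a coproduct injection.

Next consider the invertible morphism $\varphi=u_0^{-1}\alpha^0(u_0)\colon x\to y^0$. As $B^0=I$, it defines an equivalence $I\to H^0$. The two cofaces send it to $u_i^{-1}\alpha^1(u_i)$ for $i=0,1$. These are homotopic, because $\alpha^1(u_1u_0^{-1})\simeq u_1u_0^{-1}$ by Lemma 2.1.

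By Lemma 4.3(2), $\varphi$ lifts to a morphism $x\to y$ in $R\mathbb I$. Each component of the lift is an image of $\varphi$, so the lift is invertible. ∎

*Proof of Theorem 5.1.* We first show that the restriction map
$$\rho\colon\operatorname{Nat}_{\operatorname{Cat}(\mathcal W)}(F,G)\to\operatorname{Nat}(F\Sigma,G\Sigma)$$
is a monomorphism, and that its image contains $\Sigma\alpha$ for every natural isomorphism $\alpha\colon F\to G$ on algebras. Composing with $G^{-1}$, we may assume that $G=\mathrm{id}$.

By density, the source of $\rho$ is $\operatorname{Nat}(FJ,J)$. Its target is $\operatorname{Nat}(FJ,RJ)$, since both spaces are the end over $\theta$ and $B$ of
$$\operatorname{Map}\big(\operatorname{Map}(J\theta,\Sigma B),\operatorname{Map}(FJ\theta,\Sigma B)\big).$$
Under these identifications, $\rho$ is composition with $J\to RJ$. It is a monomorphism by Lemma 5.3 and (E2).

A transformation $FJ\to RJ$ lies in the image of $\rho$ exactly when each component sends objects into $J\theta$. Every object of $FJ\theta$ comes from a vertex $[0]\to\theta$, so it suffices to check this for $\theta=[0]$. The functor $F$ is cocontinuous and monoidal, so it commutes canonically with linearization of ungraded categories. Thus $\alpha$ restricts to a natural automorphism of $M\mapsto I[M]$. The component at $[0]$ of the transformation corresponding to $\Sigma\alpha$ selects the object $y$ of Lemma 5.4. That lemma puts $y$ in the image of $\mathbb I$, as required.

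Since $I$ is the initial algebra, (E3) identifies $\operatorname{Nat}_{\operatorname{Alg}(\mathcal W)}(F,G)$ with the fibre of
$$\operatorname{Nat}(F\Sigma,G\Sigma)\to\operatorname{Map}(F\mathbb I,G\mathbb I)$$
over the canonical equivalence. Passing to fibres in $\rho$ and using Lemma 5.2, we find that
$$\operatorname{Nat}^\otimes(F,G)\to\operatorname{Nat}_{\operatorname{Alg}(\mathcal W)}(F,G)$$
is a monomorphism whose image contains all isomorphisms. These maps respect composition. Hence the lifts of $\alpha$ and $\alpha^{-1}$ are mutually inverse, and the theorem follows. ∎

**Example 5.5.** Some hypothesis on coproducts is needed. Give $\mathbf{Set}\times\mathbf{Ab}$ the tensor product
$$(S,P)\otimes(S',P')=(S\times S',\ S\cdot P'\oplus S'\cdot P).$$
Let $\mathcal V$ be the full subcategory on the pairs with $S=\emptyset$ or $P=0$. The reflection onto $\mathcal V$ kills $P$ when $S\neq\emptyset$. It is accessible and compatible with the tensor product, so $\mathcal V$ is presentably monoidal.

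An algebra has $S\ne\emptyset$, so $\operatorname{Alg}(\mathcal V)$ is the category of ordinary monoids. Its identity functor has no nontrivial automorphisms. However, $(\mathrm{id},-1)$ is a nontrivial monoidal automorphism of $\mathrm{id}_{\mathcal V}$, or equivalently a nontrivial half-braiding on $I$. So Theorem 5.1 fails for $\mathcal V$, and (1.2) fails for $A=I$.

## 6. Isotropy of algebras

Fix an algebra $A$ in $\mathcal V$, and abbreviate $\mathcal M=\mathcal M_A$ and $\mathcal W=\mathcal W_A$. A pointed $\mathcal V$–$\mathcal W$-bimodule category $(\mathcal N,n)$ determines a functor
$$\Psi(\mathcal N,n)\colon\operatorname{Alg}(\mathcal W)\to\operatorname{Alg}(\mathcal V),\qquad B\mapsto\operatorname{End}_B(n\otimes B).$$
By (M3), $\Psi(\mathcal M,A)=P_A$.

**Theorem 6.1.** *Let $\mathcal V$ have effective coproducts, and let $A$ be any algebra in $\mathcal V$. Then $\Psi$ induces an equivalence of ∞-groups*
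$$\operatorname{Aut}_{\mathcal V\text{–}\mathcal W}(\mathcal M,A)\simeq\mathcal Z(A).$$
*Consequently there is a fibre sequence*
$$\operatorname{Pic}(A)\xrightarrow{c_A}\mathcal Z(A)\to\operatorname{Pic}\operatorname{Dr}(\mathcal W_A)\to\mathcal M_A^\simeq,$$
*in which the last map takes the underlying right module.*

*Proof.* Let $X_1$ be the space of algebras $A'$ equipped with a monoidal equivalence $\mathcal W\simeq\mathcal W_{A'}$. Let $X_2$ be the space of algebras $A'$ equipped with an equivalence $\operatorname{Alg}(\mathcal W)\simeq A'/\operatorname{Alg}(\mathcal V)$. By (M3) there is a commutative square
$$\begin{array}{ccc}
X_1&\longrightarrow&\{\text{pointed }\mathcal V\text{–}\mathcal W\text{-bimodules}\}^\simeq\\
\downarrow&&\downarrow{\scriptstyle\Psi}\\
X_2&\longrightarrow&\operatorname{Fun}(\operatorname{Alg}(\mathcal W),\operatorname{Alg}(\mathcal V))^\simeq .
\end{array}$$
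The top map sends $A'$ to $(\mathcal M_{A'},A')$, and the bottom map sends $A'$ to $P_{A'}$. We claim that the top, bottom and left maps are monomorphisms.

- A bimodule structure on a left $\mathcal V$-module is a monoidal functor from $\mathcal W$ to its $\mathcal V$-linear endofunctors, acting on the right. So the top map is a monomorphism by (M1) and (M2).
- By the Yoneda lemma, $A'\mapsto P_{A'}$ embeds $\operatorname{Alg}(\mathcal V)^\simeq$ in the space of categories over $\operatorname{Alg}(\mathcal V)$. The bottom map is obtained from this embedding by fixing the total category.
- The left map is a monomorphism by Theorem 5.1, applied over each $A'$. That theorem applies to $\mathcal W$ by Example 4.2.

Taking loop spaces at the point given by $A$ proves the first assertion.

By adjunction and (M2),
$$\operatorname{Map}_{\mathcal V\text{–}\mathcal W}(\mathcal M,\mathcal M)\simeq\operatorname{Map}_{\mathcal W\text{–}\mathcal W}\big(\mathcal W,\operatorname{Fun}_{\mathcal V}(\mathcal M,\mathcal M)\big)\simeq\operatorname{Dr}(\mathcal W)^\simeq .$$
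The inverse of this equivalence is induced by the functor $\mathcal M\otimes_{\mathcal W}-$, so it respects composition. The pointed automorphisms of $\mathcal M$ form the fibre of evaluation at $A$, which gives the fibre sequence. Its first map comes from varying the base point $N$ in $\Psi(\mathcal M,N)$, and this is the definition of $c_A$. ∎

For $A=I$, Theorems 5.1 and 6.1 give
$$\mathcal Z(I)\simeq\operatorname{Aut}^\otimes(\mathrm{id}_{\mathcal V})\simeq\operatorname{fib}\big(\operatorname{Pic}\operatorname{Dr}(\mathcal V)\to\operatorname{Pic}(\mathcal V)\big).$$

For many algebras the centre does not depend on $A$. The proof is a form of Morita's double centralizer argument. Condition (b) below is modelled on descendability [12].

**Theorem 6.2.** *Let $\mathcal V$ have effective coproducts. Suppose that either*

*(a) the unit $I\to A$ has a retraction in $\mathcal V$, or*

*(b) $\mathcal V$ is stable and $I$ lies in the thick subcategory generated by the underlying objects of right $A$-modules.*

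*Then there is a fibre sequence*
$$\operatorname{Pic}(A)\xrightarrow{c_A}\mathcal Z(A)\to\operatorname{Pic}\operatorname{Dr}(\mathcal V)\xrightarrow{-\otimes A}\mathcal M_A^\simeq .$$

*Proof.* Let $\mathcal V'=\operatorname{Fun}_{\mathcal W}(\mathcal M,\mathcal M)$, and let $\eta\colon\mathcal V\to\mathcal V'$ be the cocontinuous monoidal functor given by the left action. It suffices to show that $\eta$ is an equivalence. For then the last paragraph of the previous proof applies with $\mathcal V$ and $\mathcal W$ exchanged.

By (M2),
$$\operatorname{RMod}_{\eta A}(\mathcal V')\simeq\operatorname{Fun}_{\mathcal W}\big(\operatorname{LMod}_A(\mathcal V)\otimes_{\mathcal V}\mathcal M,\mathcal M\big)\simeq\operatorname{Fun}_{\mathcal W}(\mathcal W,\mathcal M)\simeq\mathcal M .$$
The composite sends $\eta N$ to $N\otimes_AA=N$. So $\eta$ induces an equivalence on right $A$-modules.

Consider the objects $Q$ such that $\eta$ is an equivalence on $\operatorname{Map}(X,Y\otimes Q)$ for all $X,Y\in\mathcal V$. They include the right $A$-modules, because for these $\operatorname{Map}(X,Y\otimes Q)=\operatorname{Map}_A(X\otimes A,Y\otimes Q)$. They are closed under retracts, and in the stable case they form a thick subcategory. Under either hypothesis they therefore include $I$. Hence $\eta$ is fully faithful.

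It follows that the essential image of $\eta$ is closed under retracts, and is thick in the stable case. For $\Phi\in\mathcal V'$, it contains $\Phi\otimes\eta Q$ whenever $Q$ is a right $A$-module. The same closure argument shows that it contains $\Phi\otimes\eta I=\Phi$. ∎

**Example 6.3.**

- Let $\mathcal V$ be the ordinary category of modules over a commutative ring $K$. Theorem 6.1 describes the extended inner automorphisms of every $K$-algebra $A$. The centre occurring there is the category of descent data [1].

  A half-braiding in $\mathcal V$ is determined by its trivial value at $K$, so $\operatorname{Dr}(\mathcal V)=\mathcal V$. If $K\to A$ splits linearly, we obtain an exact sequence
  $$1\to K^\times\to A^\times\to\mathcal Z(A)\to\{[L]:L\text{ invertible},\ L\otimes_KA\cong A\text{ as right modules}\}\to1 .$$
  Over a field this is Bergman's formula $A^\times/K^\times$. The last term accounts for his examples built from invertible ideals [2, §3].

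- The category of spectra is its own centre, since it is an idempotent algebra [10, §4.8.2]. For a ring spectrum $A$ satisfying (a) or (b), the isotropy $\mathcal Z(A)$ is thus the fibre of $\operatorname{Pic}(\mathrm{Sp})\to\mathcal M_A^\simeq$. In particular, the identity functor of ring spectra has a contractible space of automorphisms.

## 7. Monoidal categories and monoidal fibrations

Whiskering gives a homomorphism $\mathcal Z(I)\to\mathcal Z(A)$. It commutes with all of $\mathcal Z(A)$, in the sense that composition of functors gives a homomorphism $\mathcal Z(I)\times\mathcal Z(A)\to\mathcal Z(A)$.

**Theorem 7.1.** *Let $\mathcal V$ be presentable and cartesian closed, with effective coproducts. Then whiskering and conjugation give an equivalence of ∞-groups*
$$\operatorname{Aut}(\mathrm{id}_{\mathcal V})\times\operatorname{Pic}(A)\xrightarrow{\ \simeq\ }\mathcal Z(A),$$
*natural in the monoid $A$.*

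*Proof.* Categories with finite products, together with product-preserving functors, form a semiadditive category. Each of its objects is therefore an algebra in a unique way [10, §2.4.3]. This gives $\operatorname{Aut}^\otimes(\mathcal V)=\operatorname{Aut}(\mathcal V)$, and so $\mathcal Z(I)\simeq\operatorname{Aut}(\mathrm{id}_{\mathcal V})$.

An invertible object of $\mathcal V$ is a retract of the terminal object, so $\operatorname{Pic}(\mathcal V)$ is contractible. Hence $\mathcal Z(I)\to\operatorname{Pic}\operatorname{Dr}(\mathcal V)$ is an equivalence.

Since $I$ is terminal, Theorem 6.2(a) applies to every $A$. It gives a fibre sequence of ∞-groups
$$\operatorname{Pic}(A)\to\mathcal Z(A)\to\operatorname{Pic}\operatorname{Dr}(\mathcal V).$$
For a pointed $\mathcal V$-bimodule $(\mathcal L,l)$, (M2) gives
$$\Psi(\mathcal L\otimes_{\mathcal V}\mathcal M_A,\ l\otimes A)\simeq\Psi(\mathcal L,l)\circ P_A .$$
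So the composite $\mathcal Z(I)\to\mathcal Z(A)\to\operatorname{Pic}\operatorname{Dr}(\mathcal V)$ is the equivalence just found. The homomorphism $\mathcal Z(I)\times\operatorname{Pic}(A)\to\mathcal Z(A)$ is therefore an equivalence on both base and fibre. It is natural in $A$ by construction. ∎

Let $0\le d\le m\le\infty$ with $d$ finite. Weak $(m,d)$-categories form a presentable cartesian closed category. It is a full subcategory of the presheaves of spaces on Joyal's category $\Theta_d$, containing the representables and closed under limits and coproducts [16].

**Corollary 7.2.** *For every monoidal $(m,d)$-category $A$, conjugation is a natural equivalence*
$$\operatorname{Pic}(A)\simeq\mathcal Z(A).$$
*More generally, let $\mathcal K$ be a small category with $m$-truncated mapping spaces, and let $A$ be a presheaf of monoidal $(m,d)$-categories on $\mathcal K$. Then*
$$\mathcal Z(A)\simeq\operatorname{Aut}(\mathrm{id}_{\mathcal K})\times\lim_{k\in\mathcal K^{\mathrm{op}}}\operatorname{Pic}A(k).$$

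*Proof.* Let $\mathcal V$ be the category of presheaves of $(m,d)$-categories on $\mathcal K$. Its limits and coproducts are computed in presheaves of spaces on $\mathcal K\times\Theta_d$, so its coproducts are effective. It contains $\mathcal K\times\Theta_d$ as a dense full subcategory. Hence
$$\operatorname{Aut}(\mathrm{id}_{\mathcal V})\simeq\operatorname{Aut}(\mathrm{id}_{\mathcal K\times\Theta_d})\simeq\operatorname{Aut}(\mathrm{id}_{\mathcal K}).$$
The second equivalence holds because $\Theta_d$ is an ordinary category with a terminal object and no nontrivial automorphisms. Finally, $\operatorname{Map}(I,A)=\lim_kA(k)^\simeq$, and taking invertible elements preserves limits. Now apply Theorem 7.1. ∎

**Remark 7.3.** The case $m=d=2$ concerns monoidal bicategories. The case $m=d=1$ recovers [7, Theorem 7.2], after the following comparison.

Definition 1.1 asks for naturality only with respect to invertible higher cells, whereas [7] also asks for it with respect to non-invertible 2-cells. By [7, Theorem 5.1], the isotropy 2-group of that paper may be computed on the pseudo-slice. Naturality in non-invertible 2-cells is a property of a pseudonatural transformation, so that 2-group is a full sub-2-group of our $\mathcal Z(A)$. Conjugations have the property, so Corollary 7.2 shows that the two coincide. In particular, the property is automatic.

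The Picard theorem does not survive passage to linear categories. Let $k$ be a field, and let $\mathbf{Lin}_k$ be the $(2,1)$-category of small, additive, idempotent-complete $k$-linear categories. It has a tensor product $\boxtimes$ with unit $\mathbf{Vec}$, and it is pointed. Write $\operatorname{Br}$ for its group of invertible objects up to equivalence. This group contains the Brauer group of $k$, represented by categories of finitely generated modules over central simple algebras.

**Theorem 7.4.** *Let $A$ be an algebra in $\mathbf{Lin}_k$ with finite-dimensional hom-spaces and $\operatorname{End}(I_A)=k$. Then $\mathcal Z(A)$ is discrete, and there is an exact sequence*
$$1\to\pi_0\operatorname{Pic}(A)\to\mathcal Z(A)\to\{[\mathcal L]\in\operatorname{Br}:\mathcal L\boxtimes A\simeq A\text{ as right }A\text{-modules}\}\to1 .$$

*Proof.* We first show that $\operatorname{Aut}^\otimes(\mathrm{id}_{\mathbf{Lin}_k})$ is trivial. Let $\beta$ be a monoidal automorphism of the identity. Its unit constraint trivializes $\beta_{\mathbf{Vec}}$. An object $c\in\mathcal D$ is a functor $\mathbf{Vec}\to\mathcal D$, so pseudonaturality gives isomorphisms $\beta_{\mathcal D}(c)\cong c$ that are compatible with all functors.

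In the free linear category on an arrow $f$, these isomorphisms identify $\beta(f)$ with $\lambda f$ for some scalar $\lambda$. Sending $f$ to $\mathrm{id}_k$ shows that $\lambda=1$. So they are natural in $c$, and they form the unique modification $\beta\cong\mathrm{id}$ that extends the given trivialization. The tensor constraint of $\beta$ is likewise determined by its value at $(\mathbf{Vec},\mathbf{Vec})$, which is trivial by the unit axiom.

The homomorphism $\operatorname{Pic}\operatorname{Dr}(\mathbf{Lin}_k)\to\operatorname{Pic}(\mathbf{Lin}_k)$ thus has trivial fibre. The symmetry makes it surjective on components, so it is an equivalence. Its target has homotopy groups $\operatorname{Br}$, $0$ and $k^\times$ in degrees $0$, $1$ and $2$.

The functor $\operatorname{Hom}(I_A,-)$ is a retraction of the unit $\mathbf{Vec}\to A$, so Theorem 6.2(a) applies. At the point $A$, the space $\mathcal M_A^\simeq$ has $\pi_1=\pi_0\operatorname{Pic}(A)$ and $\pi_2=\operatorname{Aut}(I_A)=k^\times$. The map $-\boxtimes A$ is an isomorphism on $\pi_2$, and the long exact sequence gives the result. ∎

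The last term can be nontrivial. Let $\mathcal L$ be the category of finitely generated modules over a non-split central simple algebra. Since $\mathbb Z$ is a free ∞-group, $A=\bigoplus_{n\in\mathbb Z}\mathcal L^{\boxtimes n}$ is a monoidal category. It satisfies the hypotheses of Theorem 7.4, and multiplication gives $\mathcal L\boxtimes A\simeq A$. So $A$ has an extended inner autoequivalence that is not conjugation by any invertible object.

## References

1. A. L. Agore, S. Caenepeel and G. Militaru, *The center of the category of bimodules and descent data for non-commutative rings*, arXiv:1108.3176.
2. G. M. Bergman, *An inner automorphism is only an inner automorphism, but an inner endomorphism can be something strange*, Publ. Mat. 56 (2012), 91–126.
3. A. K. Bousfield, *On the homology spectral sequence of a cosimplicial space*, Amer. J. Math. 109 (1987).
4. J. Francis, *The tangent complex and Hochschild cohomology of $E_n$-rings*, Compos. Math. 149 (2013).
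5. J. Funk, P. Hofstra and B. Steinberg, *Isotropy and crossed toposes*, Theory Appl. Categ. 26 (2012), 660–709.
6. D. Gepner and R. Haugseng, *Enriched ∞-categories via non-symmetric ∞-operads*, Adv. Math. 279 (2015).
7. P. Hofstra and M. Karvonen, *Inner autoequivalences in general and those of monoidal categories in particular*, arXiv preprint (2022).
8. P. Hofstra, J. Parker and P. J. Scott, *Polymorphic automorphisms and the Picard group*, arXiv:2102.11081.
9. J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
10. J. Lurie, *Higher Algebra*, 2017.
11. A. Masuoka, *Corings and invertible bimodules*, Tsukuba J. Math. 13 (1989).
12. A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016).
13. J. Parker, *Inner automorphisms of presheaves of groups*, arXiv:2107.13989.
14. P. Schauenburg, *The monoidal center construction and bimodules*, J. Pure Appl. Algebra 158 (2001).
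15. V. Trnková, *Some properties of set functors*, Comment. Math. Univ. Carolin. 10 (1969).
16. C. Rezk, *A cartesian presentation of weak $n$-categories*, Geom. Topol. 14 (2010).
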